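\documentclass[12pt]{article}

\usepackage{latexsym,amsfonts,amsmath,amssymb,hyperref}

\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pa}{\partial}
\newcommand{\no}{\noindent}
\newcommand{\eps}{\varepsilon}
\newcommand{\sem}{\setminus}
\newcommand{\vphi}{\varphi}

\DeclareMathOperator{\hcap}{hcap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SLE}{SLE}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf Reversibility of Chordal SLE\\ via Hitting Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zhan's theorem that chordal SLE$_\kappa$ is
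reversible for $\kappa\in(0,4]$. It uses one local martingale and one
exchange of the order of integration.
\end{abstract}

\section{Introduction}
Chordal SLE$_\kappa$, defined by Schramm (\cite{Schramm}), is a random
curve joining two boundary points of a simply connected domain. It is
constructed by growing the curve from one of the two points, so it is not
evident that its law is unchanged when they are exchanged. Rohde and
Schramm (\cite{RS}) conjectured this for $\kappa\le 8$. For $\kappa=8/3$ it
follows from the explicit formula for the probability of avoiding a hull
(\cite{LSW}).

Zhan (\cite{Zhan}) settled the range $\kappa\in(0,4]$. His starting point
is that two SLE curves aimed at each other can be grown in either order as
long as they are disjoint. This is an instance of Dub\'edat's commutation
relations (\cite{Dub-comm}). The hard part is to pass from this local
statement to the whole curves. Zhan does so by patching local martingales
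into bounded two-parameter martingales and taking a weak limit of the
resulting couplings; see also \cite{Dub-dual}. Lawler and Yearwood
(\cite{LY}) instead condition on the total capacity, interpolate between
the two directions, and control the interpolation by estimates for Bessel
processes. Miller and Sheffield (\cite{IG2}, \cite{IG3}) use the Gaussian
free field, and also cover $\kappa\in(4,8)$.

Another route, suggested in \cite{Werner}, is to prove that generalized
conformal restriction measures are unique. This was carried out for loops
by Baverez and Jego (\cite{BJ}), for chords with $\kappa\in(8/3,4]$ by Cai
and Gao (\cite{CG}), and recently for chords with $\kappa\in(0,4]$ by Xie
(\cite{Xie}). Xie starts from the restriction formula for
SLE$(\kappa,\rho)$ in terms of the Brownian loop measure. He integrates it
against a measure on SLE$(\kappa,\kappa-2)$ arcs by Tonelli's theorem, and
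then recovers the law of a random conformal map from the moments of its
Taylor coefficients. His result also covers SLE$(\kappa,\rho)$.

In this paper we show that the passage from local to global takes only a
few lines. The idea is the following. Let $A$ be a compact subset of the
domain, and let $A'$ be a compact neighborhood of $A$. Run an SLE from $a$
to $b$ until it hits $A$. In the remaining domain, run a second SLE from
$b$ towards the tip of the first. The second curve converges to a point of
$A$, so it must enter $A'$ \emph{while the two curves are still disjoint}.
Hence the probability that the first curve hits $A$ equals the probability
that two disjoint pieces are completed, one from $a$ to $A$ and one from
$b$ to $A'$. Since the pieces are disjoint, we may grow them in the
opposite order. In that order, the event requires an SLE from $b$ to $a$ to
hit $A'$. Therefore
$$\PP[\mbox{SLE from $a$ to $b$ hits }A]\le
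\PP[\mbox{SLE from $b$ to $a$ hits }A'].$$
Shrinking $A'$ to $A$ and exchanging $a$ with $b$, we see that the two
curves have the same hitting probabilities, and so the same law.

To our knowledge this comparison is new. The computations that precede it
are not. The local martingale is that of Lawler, Schramm and Werner
(\cite[Section 5]{LSW}), and its use with the Girsanov theorem is as in
\cite{Lawler-PC}. The symmetric weight $Z$ below is, up to normalization,
Zhan's two-parameter local martingale, and the identity (\ref{S=}) is also
in \cite{Zhan}. A form of $Z$ written with the loop measure appears in
\cite{LY}. We prove all that we need of these facts. Apart from stochastic
calculus and the standard theory of the Loewner equation, the only input is
the theorem of \cite{RS} that the trace is a simple transient curve. We
need no global coupling, no quantitative estimate, no loop measure or free
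field, and no SLE$(\kappa,\rho)$ process.

Section \ref{prelim} fixes the notation and states the theorem. Section
\ref{two} defines the weight $Z$ of a pair of slits. Section \ref{mart}
expresses hitting probabilities as integrals of $Z$. Section \ref{proof}
contains the comparison, which proves the theorem.

\section{Slits and Chordal SLE}\label{prelim}
Let $\HH$ be the upper half-plane. A hull is a bounded, relatively closed
set $K\subset\HH$, possibly empty, whose complement in $\HH$ is simply
connected. We write $\vphi_K$ for the conformal map of $\HH\sem K$ onto
$\HH$ with $\vphi_K(z)=z+\hcap(K)/z+O(z^{-2})$ at $\infty$. Conformal maps
are extended by Schwarz reflection wherever possible. The Schwarzian
derivative of $f$ is $Sf=f'''/f'-\frac32(f''/f')^2$. Recall that
$S(m\circ f)=Sf$ if $m$ is a M\"obius map.

A \emph{slit} from $x\in\R$ is a simple curve $\gamma(t)$,
$0\le t\le T<\infty$, with $\gamma(0)=x$ and $\gamma((0,T])\subset\HH$. Its
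\emph{tip} is $\gamma(T)$. We allow $T=0$, and denote this trivial slit by
$x$. We use the same letter for a slit and its image. Slits are
parametrized by capacity, that is, $\hcap(\gamma((0,t]))=2t$. The maps
$\vphi_t=\vphi_{\gamma((0,t])}$ then satisfy the Loewner equation
\begin{equation}\label{Loewner}
\pa_t\vphi_t(z)=\frac{2}{\vphi_t(z)-\xi(t)},\qquad \vphi_0(z)=z,
\end{equation}
for a continuous real function $\xi$, called the driving function, which
determines $\gamma$. Each $\vphi_t^{-1}$ extends continuously to
$\overline\HH$, and $\vphi_t^{-1}(\xi(t))=\gamma(t)$. For these facts see
\cite[Chapters 3 and 4]{Lawler}. We also use the standard rule for changing
coordinates in the Loewner equation.

\begin{Proposition}\label{image}
Let $\gamma$ be a slit from $x$, with $\vphi_t$ and $\xi$ as above. Let $K$
be a hull whose closure is disjoint from $\gamma$, and let $W$ map
$\HH\sem K$ conformally onto $\HH$ with $W(x)\ne\infty$. Put
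$$\psi_t=\vphi_{W(\gamma((0,t]))},\qquad
W_t=\psi_t\circ W\circ\vphi_t^{-1}.$$
Near each point $(t,\xi(t))$, the function $(s,z)\mapsto W_s(z)$ is
analytic in $z$, and it and its $z$-derivatives are $C^1$ in $s$. The
numbers $a_k(t)=W_t^{(k)}(\xi(t))$ are real, $a_1(t)>0$, and
\begin{equation}\label{psi}
\pa_t\psi_t(z)=\frac{2a_1(t)^2}{\psi_t(z)-a_0(t)}
\end{equation}
for $z$ outside $W(\gamma)$ and its mirror image in $\R$. Thus the slit
$W\circ\gamma$ has capacity time $v(t)=\int_0^ta_1(s)^2ds$, and its driving
function at time $v(t)$ is $a_0(t)$.
\end{Proposition}
{\bf Proof.} See \cite[Section 4.6]{Lawler}, or \cite[Section 5]{LSW}.
$\Box$

\vskip 3mm

Differentiate $W_t\circ\vphi_t=\psi_t\circ W$ in $t$, using (\ref{Loewner})
and (\ref{psi}), and then expand at $z=\xi(t)$. This gives
\begin{equation}\label{Taylor}
\begin{split}
\pa_tW_t(z)&=\frac{2a_1^2}{W_t(z)-a_0}-\frac{2W_t'(z)}{z-\xi(t)}\\
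&=-3a_2+\Big(\frac{a_2^2}{2a_1}-\frac{4a_3}{3}\Big)(z-\xi(t))
+O\big((z-\xi(t))^2\big).
\end{split}
\end{equation}

From now on $\kappa\in(0,4]$ is fixed. Let $B$ be a standard Brownian
motion. By \cite{RS}, almost surely there is a simple curve $\beta(t)$,
$0\le t<\infty$, which tends to $\infty$ and whose initial parts are the
slits driven by $x+\sqrt\kappa B$. This is the
$\SLE_\kappa(\HH;x\to\infty)$ trace. Let $D\subsetneq\C$ be a simply
connected domain with distinct prime ends $a$ and $b$. The
$\SLE_\kappa(D;a\to b)$ trace is the image of $\beta$ under a conformal map
of $(\HH;x,\infty)$ onto $(D;a,b)$. Up to a time-change, its law does not
depend on $x$ or on the map.

For such a trace, $G=\{\beta(t):0<t<\infty\}$ is a relatively closed subset
of $D$, and we say that the trace \emph{hits} $A$ if
$G\cap A\ne\emptyset$. Closed subsets of $D$ carry the usual
$\sigma$-algebra, generated by the events $\{G\cap A=\emptyset\}$ for
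compact $A\subset D$. When $D=\HH$ and $a,b\in\R$, this is also the
$\sigma$-algebra given by the Hausdorff metric on the closures
$\overline G$, which is the one used in \cite{Zhan}.

\begin{Theorem}[Zhan]\label{main}
Let $\kappa\in(0,4]$. If $\beta_1$ is an $\SLE_\kappa(D;a\to b)$ trace and
$\beta_2$ is an $\SLE_\kappa(D;b\to a)$ trace, then the random sets
$\{\beta_1(t):0<t<\infty\}$ and $\{\beta_2(t):0<t<\infty\}$ have the same
law.
\end{Theorem}

\section{Weight of Two Slits}\label{two}
Fix distinct $x_1,x_2\in\R$, and put
$$\alpha=\frac{6-\kappa}{2\kappa},\qquad\lambda=(8-3\kappa)\alpha.$$
For $j=1,2$, let $\gamma_j(t)$, $0\le t\le T_j$, be a slit from $x_j$, with
maps $\vphi_{j,t}$ and driving function $\xi_j$. Suppose first that the two
slits are disjoint. Given $t_1\in[0,T_1]$ and $t_2\in[0,T_2]$, let
$$\Phi=\vphi_{\gamma_1((0,t_1])\cup\gamma_2((0,t_2])},\qquad
h_j=\Phi\circ\vphi_{j,t_j}^{-1},\qquad u_j=h_j(\xi_j(t_j)).$$
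So $h_1=\vphi_K$ for $K=\vphi_{1,t_1}(\gamma_2((0,t_2]))$, and similarly
for $h_2$. Since the slits are disjoint, $h_j$ is analytic near
$\xi_j(t_j)$, with positive derivative at that point. The real numbers
$u_1,u_2$ are distinct, because $\Phi^{-1}(u_j)=\gamma_j(t_j)$. Define
$$N(t_1,t_2)=\frac{h_1'(\xi_1(t_1))\,h_2'(\xi_2(t_2))}{(u_1-u_2)^2}$$
and
\begin{equation}\label{Z}
Z(\gamma_1,\gamma_2)=N(T_1,T_2)^\alpha
\exp\Big(-2\lambda\int_0^{T_1}\!\!\int_0^{T_2}N(t_1,t_2)^2\,dt_2\,dt_1\Big).
\end{equation}
If the slits intersect, we set $Z(\gamma_1,\gamma_2)=0$. By the
Carath\'eodory kernel theorem, $h_1$ and $h_2$ depend continuously on the
slits. So $N$ is continuous, and $Z$ is a measurable function that is
finite and positive on disjoint pairs. The definition of $Z$ is symmetric
in the indices $1$ and $2$.

The next lemma describes $Z$ from the point of view of $\gamma_1$ alone.
Let
\begin{equation}\label{W}
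W(z)=\frac1{\xi_2(T_2)-\vphi_{2,T_2}(z)}.
\end{equation}
This map takes $\HH\sem\gamma_2$ conformally onto $\HH$, the tip of
$\gamma_2$ to $\infty$, and $x_1$ to a real number.

\begin{Lemma}\label{sym}
Suppose $\gamma_1$ and $\gamma_2$ are disjoint. Let $W_t$ and $a_k(t)$ be
given by Proposition \ref{image} for the slit $\gamma_1$ and the map
(\ref{W}). Then
$$\frac{Z(\gamma_1,\gamma_2)}{Z(x_1,\gamma_2)}
=\Big(\frac{a_1(T_1)}{a_1(0)}\Big)^\alpha
\exp\Big(\frac\lambda6\int_0^{T_1}SW_t(\xi_1(t))\,dt\Big).$$
\end{Lemma}
{\bf Proof.} By (\ref{Z}) it is enough to show that, for $0\le t\le T_1$,
\begin{equation}\label{S=}
a_1(t)=N(t,T_2),\qquad SW_t(\xi_1(t))=-12\int_0^{T_2}N(t,s)^2\,ds.
\end{equation}
First take $(t_1,t_2)=(t,T_2)$. The map
$m=W_t\circ h_1^{-1}=\psi_t\circ W\circ\Phi^{-1}$ is a conformal
automorphism of $\HH$, hence a M\"obius map. Since
$\Phi=h_2\circ\vphi_{2,T_2}$, and $\psi_t(z)\sim z$ at $\infty$, we have
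$$m(w)=\psi_t\Big(\frac1{\xi_2(T_2)-h_2^{-1}(w)}\Big)
\sim\frac{h_2'(\xi_2(T_2))}{u_2-w}\qquad\mbox{as }w\to u_2.$$
Hence $m'(w)=h_2'(\xi_2(T_2))/(u_2-w)^2$. From $W_t=m\circ h_1$ we get the
first formula in (\ref{S=}), and also $SW_t=Sh_1$.

Now take $(t_1,t_2)=(t,s)$, and let $s$ run from $0$ to $T_2$. Apply
Proposition \ref{image} to the slit $\gamma_2$ and the map $\vphi_{1,t}$.
The maps called $\psi_s$ and $W_s$ there are now $h_1$ and $h_2$. So
(\ref{psi}) says that, near $\xi_1(t)$,
$$\pa_sh_1=V\circ h_1,\qquad\mbox{where}\quad
V(w)=\frac{2h_2'(\xi_2(s))^2}{w-u_2}.$$
With $L=\log h_1'$ we have $Sh_1=L''-\frac12(L')^2$ and
$\pa_sL=V'\circ h_1$. Therefore
$$\pa_sSh_1=(V'\circ h_1)''-L'\cdot(V'\circ h_1)'
=(V'''\circ h_1)\,(h_1')^2.$$
At the point $\xi_1(t)$ the right-hand side equals $-12N(t,s)^2$. Since
$h_1$ is the identity when $s=0$, integration in $s$ gives the second
formula in (\ref{S=}). $\Box$

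\section{Local Martingale and Hitting Probabilities}\label{mart}
Let $A\subset\HH$ be compact, and let $j\in\{1,2\}$. Stop an
$\SLE_\kappa(\HH;x_j\to\infty)$ trace when it first hits $A$. Let $\mu_j^A$
be the law of the resulting slit, restricted to the event that $A$ is hit.
This is a measure of mass at most $1$ on slits from $x_j$ with tip in $A$.

For a slit $\gamma_2$ from $x_2$, let $p_1(A\,|\,\gamma_2)$ be the
probability that an $\SLE_\kappa$ trace in $\HH\sem\gamma_2$ from $x_1$ to
the tip of $\gamma_2$ hits $A$. Here $A$ is allowed to intersect
$\gamma_2$. Define $p_2(A\,|\,\gamma_1)$ symmetrically.

\begin{Proposition}\label{hit}
For every compact $A\subset\HH$ and all slits $\gamma_1$ from $x_1$ and
$\gamma_2$ from $x_2$, trivial or not,
\begin{align}
Z(x_1,\gamma_2)\,p_1(A\,|\,\gamma_2)
&=\int Z(\gamma,\gamma_2)\,\mu_1^A(d\gamma),\label{hit1}\\
Z(\gamma_1,x_2)\,p_2(A\,|\,\gamma_1)
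&=\int Z(\gamma_1,\gamma)\,\mu_2^A(d\gamma).\label{hit2}
\end{align}
\end{Proposition}
{\bf Proof.} By the symmetry of $Z$ it suffices to prove (\ref{hit1}). Fix
$\gamma_2$, and let $W$ be the map (\ref{W}). Under $\PP$, let $\beta$ be
the $\SLE_\kappa(\HH;x_1\to\infty)$ trace driven by
$\xi=x_1+\sqrt\kappa B$. Before $\beta$ meets $\gamma_2$, define $W_t$ and
$a_k(t)$ by Proposition \ref{image}, and put
$$Y_t=Z(\beta|_{[0,t]},\gamma_2)/Z(x_1,\gamma_2).$$
We apply It\^o's formula, in its version for adapted functions that are
$C^1$ in time (\cite[Exercise IV.3.12]{RY}). By (\ref{Taylor}),
\begin{align}
da_0&=a_1\,d\xi+\Big(\frac\kappa2-3\Big)a_2\,dt,\label{a0}\\
da_1&=a_2\,d\xi+\Big(\frac{a_2^2}{2a_1}
+\Big(\frac\kappa2-\frac43\Big)a_3\Big)dt.\nonumber
\end{align}
Since $\frac12+\frac\kappa2(\alpha-1)=\frac{8-3\kappa}4$ and
$\frac\kappa2-\frac43=-\frac{8-3\kappa}6$, it follows that
$$\frac{d(a_1^\alpha)}{a_1^\alpha}
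=\alpha\frac{a_2}{a_1}\,d\xi
+\lambda\Big(\frac{a_2^2}{4a_1^2}-\frac{a_3}{6a_1}\Big)dt
=\alpha\frac{a_2}{a_1}\,d\xi-\frac\lambda6SW_t(\xi(t))\,dt.$$
By Lemma \ref{sym}, $Y$ is therefore a positive local martingale, with
$Y_0=1$ and $dY=\alpha(a_2/a_1)Y\,d\xi$.

Let $\sigma$ be the hitting time of $A$. For $n\ge 2$, let $\zeta_n$ be the
first time $t$ at which
$$t\ge n,\qquad\mbox{or}\qquad\dist(\beta(t),\gamma_2)\le1/n,
\qquad\mbox{or}\qquad Y_t\ge n.$$
Because $Y_t$ is a function of the slit $\beta|_{[0,t]}$, the same rules
define $\sigma$ and $\zeta_n$ for any other curve whose initial parts are
slits from $x_1$. The process $Y_{t\wedge\zeta_n}$ is a bounded martingale,
so $d\QQ_n=Y_{\zeta_n}d\PP$ defines a probability measure. By the Girsanov
theorem there is a $\QQ_n$-Brownian motion $\widetilde B$ such that, up to
time $\zeta_n$,
$$d\xi=\sqrt\kappa\,d\widetilde B+\kappa\alpha\frac{a_2}{a_1}\,dt.$$
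Since $\kappa\alpha=3-\kappa/2$, the drift in (\ref{a0}) cancels, and
$da_0=\sqrt\kappa\,a_1\,d\widetilde B$.

Make the time-change $v(t)=\int_0^ta_1^2\,ds$. By the
Dambis--Dubins--Schwarz theorem, on an extension of the probability space
there is a $\QQ_n$-Brownian motion $\widehat B$, defined for all time, such
that $a_0(t)=W(x_1)+\sqrt\kappa\widehat B(v(t))$ for $t\le\zeta_n$. Let
$\eta$ be the image under $W^{-1}$ of the trace driven by
$W(x_1)+\sqrt\kappa\widehat B$, parametrized by capacity. Under $\QQ_n$,
the curve $\eta$ is by definition an $\SLE_\kappa$ trace in
$\HH\sem\gamma_2$ from $x_1$ to the tip of $\gamma_2$. By Proposition
\ref{image}, it coincides with $\beta$ on $[0,\zeta_n]$. So
$\zeta_n(\eta)=\zeta_n$, and optional stopping gives
\begin{equation}\label{local}
\QQ_n[\sigma(\eta)\le\zeta_n(\eta)]=\QQ_n[\sigma\le\zeta_n]
=\EE[Y_\sigma;\,\sigma\le\zeta_n].
\end{equation}

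The law of $\eta$ under $\QQ_n$ does not depend on $n$. For either curve,
the events $\{\sigma\le\zeta_n\}$ increase to the event that the curve hits
$A$ and its part up to time $\sigma$ is disjoint from $\gamma_2$. Indeed,
on that event $Y$ is continuous on $[0,\sigma]$, and the distance to
$\gamma_2$ is bounded below there. For $\eta$ the disjointness is
automatic, so the left-hand side of (\ref{local}) tends to
$p_1(A\,|\,\gamma_2)$. Since $Z$ vanishes on intersecting pairs, the
right-hand side tends by monotone convergence to
$\int Z(\gamma,\gamma_2)\,\mu_1^A(d\gamma)/Z(x_1,\gamma_2)$. $\Box$

\section{Comparing the Two Directions}\label{proof}
{\bf Proof of Theorem \ref{main}.} After a conformal map, the domain is
$\HH$ and the two prime ends are $x_1$ and $x_2$. For compact
$A\subset\HH$ we then have
$$\PP[\beta_1\mbox{ hits }A]=p_1(A\,|\,x_2),\qquad
\PP[\beta_2\mbox{ hits }A]=p_2(A\,|\,x_1).$$
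Fix a nonempty compact $A\subset\HH$. Let $A'$ be its closed
$\eps$-neighborhood, where $0<\eps<\dist(A,\R)$.

Suppose $\gamma_1$ is a slit from $x_1$ with tip in $A$. An $\SLE_\kappa$
trace in $\HH\sem\gamma_1$ from $x_2$ to the tip of $\gamma_1$ converges to
that tip, because the trace in $\HH$ converges to its target and
$\vphi_{1,T_1}^{-1}$ is continuous on $\overline\HH$. So it hits $A'$. This
shows that
\begin{equation}\label{one}
p_2(A'\,|\,\gamma_1)=1\qquad\mbox{for $\mu_1^A$-almost every }\gamma_1.
\end{equation}
Now we use Proposition \ref{hit} four times, and exchange the order of
integration by Tonelli's theorem:
\begin{align*}
Z(x_1,x_2)\,\PP[\beta_1\mbox{ hits }A]
&=\int Z(\gamma_1,x_2)\,\mu_1^A(d\gamma_1)
&&\mbox{by (\ref{hit1})}\\
&=\iint Z(\gamma_1,\gamma_2)\,\mu_2^{A'}(d\gamma_2)\,\mu_1^A(d\gamma_1)
&&\mbox{by (\ref{hit2}), (\ref{one})}\\
&=\int Z(x_1,\gamma_2)\,p_1(A\,|\,\gamma_2)\,\mu_2^{A'}(d\gamma_2)
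&&\mbox{by (\ref{hit1})}\\
&\le\int Z(x_1,\gamma_2)\,\mu_2^{A'}(d\gamma_2)
&&\mbox{as }p_1\le1\\
&=Z(x_1,x_2)\,\PP[\beta_2\mbox{ hits }A']
&&\mbox{by (\ref{hit2}).}
\end{align*}
Divide by $Z(x_1,x_2)=|x_1-x_2|^{-2\alpha}$, and let $\eps\downarrow0$. The
set $\{\beta_2(t):0<t<\infty\}$ is closed in $\HH$, so the events
$\{\beta_2\mbox{ hits }A'\}$ decrease to $\{\beta_2\mbox{ hits }A\}$. Hence
$\PP[\beta_1\mbox{ hits }A]\le\PP[\beta_2\mbox{ hits }A]$. Exchanging the
indices gives the opposite inequality.

Thus the laws of the two random sets agree on the events
$\{G\cap A=\emptyset\}$, for compact $A\subset\HH$. These events are closed
under finite intersections and generate the $\sigma$-algebra, so the two
laws are equal. $\Box$

\vskip 3mm

\no{\bf Remark.} The assumption $\kappa\le4$ is what allows us to work with
slits. For $\kappa>4$ the second curve may touch the first one before it
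reaches $A'$. The double integral, which counts only disjoint pairs, would
then miss part of the probability, so the argument does not apply in that
range.

\end{document}
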